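\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\FX}{\mathcal{F}^{\hat X}}

\title{Floer cylinders on surfaces:\\
\large A short construction of positively transverse foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Connery-Grigg showed that a maximal unlinked collection of capped orbits of
index $-1$, $0$ or $1$ of a Hamiltonian isotopy of a closed surface $\Sigma$
is the singular set of a foliation of $S^1\times\Sigma$ by Floer cylinders.
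We give a short proof which uses neither Floer homology nor gluing, and which
applies to every almost complex structure, regular or not. The leaves are
obtained directly as limits of spheres that avoid the given orbits. We also
show that the foliation is of class $C^1$, and that its tangent planes need
not be of class $C^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper offers a direct route to the foliation theorem of Connery-Grigg
\cite{CG}, the first main theorem of that work. To state it, let
$(\Sigma,\omega)$ be a closed connected symplectic surface and
$H\in C^\infty(S^1\times\Sigma)$ a Hamiltonian, with vector field given by
$\omega(X^H_t,\cdot)=-dH_t$. We assume throughout that $H$ is
\emph{non-degenerate}, meaning that its contractible $1$-periodic orbits are.
A \emph{capped orbit} $\hat x=[x,w]$ is such an orbit together with a homotopy
class of spanning disks. Its Conley-Zehnder index $\mu(\hat x)$ is normalized
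so that the maxima, saddles and minima of a small Morse function have index
$1$, $0$ and $-1$. The set $\{-1,0,1\}$ is the \emph{Morse range}.

Given a smooth loop $J=(J_t)$ of compatible almost complex structures, a
\emph{Floer cylinder} is a finite energy solution $u:\R\times S^1\to\Sigma$ of
\begin{equation}\label{eq:floer}
\partial_su+J_t(\partial_tu-X^H_t)=0 .
\end{equation}
We write $\tM(\hat x,\hat y)$ for the set of those which run from $x$ at
$s=-\infty$ to $y$ at $s=+\infty$ and carry the first capping to the second.
A cylinder is \emph{trivial} if it does not depend on $s$.

A collection of capped orbits is \emph{unlinked} if the cappings have
representatives with pairwise disjoint graphs in $D^2\times\Sigma$. As in
\cite{CG}, $murm(H)$ denotes the set of maximal elements among the unlinked
collections whose indices all lie in the Morse range.

\begin{mainthm}\label{thm:main}
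Let $H$ be non-degenerate, let $J$ be arbitrary, and let $\hat X\in murm(H)$.
There is an oriented singular foliation $\FX$ of $S^1\times\Sigma$ such that:
\begin{enumerate}
\item its singular leaves are exactly the graphs $t\mapsto(t,x(t))$ with
$\hat x\in\hat X$;
\item its regular leaves are exactly the annuli $\check u(s,t)=(t,u(s,t))$,
where $u\in\tM(\hat x,\hat y)$ is non-trivial and $\hat x,\hat y\in\hat X$;
\item the vector field $\check X^H=\partial_t\oplus X^H_t$ is positively
transverse to the regular leaves, in the sense that
$(dt\wedge\omega)(\check X^H,\partial_s\check u,\partial_t\check u)>0$.
\end{enumerate}
\end{mainthm}

This is the theorem of \cite{CG}, without the hypothesis that $(H,J)$ be Floer
regular. Singular foliations are meant in the sense of Stefan and Sussmann:
a point on a $k$-dimensional leaf has a chart $V\times W$, with
$V\subset\R^k$, in which every leaf is a union of plaques $V\times\{w\}$.

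The difficulty is to find a leaf through a given point. In \cite{CG} this is
done homologically. Continuation maps with prescribed chain-level behaviour
are constructed, $\hat X$ is shown to generate a chain complex, and the cap
action of a point on this complex yields leaves through a dense set. The
remaining leaves are found by taking limits.

We replace all of this by a single limit. After a change of coordinates,
$\hat X$ is a finite set $P$ of rest points. If $H$ is cut off outside a long
cylinder, Floer's equation becomes an equation on the sphere, and the points
of $P$ remain solutions. Every other point lies on a null-homotopic solution,
and this solution misses $P$ by positivity of intersections. Now stretch the
cylinder. Any orbit at which the spheres break has index in the Morse range.
If it were not in $P$, half of a sphere would cap it in $\Sigma\setminus P$,
contradicting the maximality of $\hat X$. So the limit is a leaf through the
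chosen point.

The tools are classical. Cutting off the Hamiltonian to find a Floer cylinder
through each point goes back to Hofer \cite{Ho}; see also \cite[Ch.~6]{HZ}.
Hofer, Wysocki and Zehnder \cite{HWZ03} obtained finite energy foliations by
stretching Gromov's families of spheres \cite{Gr}. Bramham \cite{Br} carried
such foliations over to disk maps, keeping the cylinder over a chosen orbit
holomorphic during the deformation; see also \cite{BH}. Our proof that the
leaves are disjoint is the winding argument of \cite{HWZ95} and \cite{CG}.
Disjointness of Floer cylinders also underlies Grunder's recent work on braid
stability \cite{Gru}. Our contribution is the observation that the maximality
of $\hat X$ identifies the limit orbits at once, so that no algebra is needed.
For the relation of $\FX$ to Le Calvez's foliations \cite{LeC}, and for the
independent results on spectral invariants, we refer to \cite{CG}.

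The statement in \cite{CG} names no differentiability class. Our proof of
Theorem \ref{thm:main} gives smooth leaves, continuous charts and continuous
tangent planes. In \cite[Section 6.3]{CG} the foliation is said to be
$C^\infty$, on the strength of the $C^\infty_{loc}$ convergence of nearby
leaves. That convergence does not control derivatives across the leaves, and
the precise situation is the following.

\begin{mainthm}\label{thm:reg}
\begin{enumerate}
\item $\FX$ has $C^1$ charts, and the tangent planes of its regular leaves
form a $C^1$ field. It is $C^\infty$ on the open set covered by the leaves
from index $1$ to index $-1$, which is dense if $(H,J)$ is Floer regular.
\item On the torus there are a Floer regular pair $(H,J)$ and
$\hat X\in murm(H)$ for which this plane field is not $C^2$.
\end{enumerate}
\end{mainthm}

Since Theorem \ref{thm:main} prescribes the leaves, it therefore cannot hold
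with $C^\infty$ charts in general.

\subsection{Structure of this paper}
Section \ref{sec:prelim} straightens $\hat X$, states the standard facts we
use, and draws two consequences from them. Section \ref{sec:exist} finds a
cylinder through every point, and Section \ref{sec:fol} completes the proof of
Theorem \ref{thm:main}. Theorem \ref{thm:reg}, which is not needed for that
proof, is established in the appendices. No result of \cite{CG} is used.

\section{Capped braids and elements of Floer theory}\label{sec:prelim}

In this section we reduce to the case of constant orbits and collect the
analytic input. Recall that adding a sphere $B$ to a capping lowers $\mu$ by
$2c_1(B)$. Non-trivial spheres exist only when $\Sigma=S^2$, and then distinct
cappings of an orbit have indices differing by a non-zero multiple of $4$.

\subsection{Straightening an unlinked braid}

\begin{lemma}\label{lem:straight}
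We may assume that $\hat X$ consists of constant orbits with constant cappings.
\end{lemma}

\begin{proof}
Choose smooth cappings $w_i$ with disjoint graphs, and put
$h_i(r,t)=w_i(re^{2\pi it})$. For each $(r,t)$ the points $h_i(r,t)$ are
distinct. A partition of unity therefore gives a smooth family of functions
$F_{r,t}$ whose Hamiltonian vector field at $h_i(r,t)$ is $\partial_rh_i(r,t)$.
Integrating in $r$ gives diffeomorphisms $g_{r,t}$ with $g_{0,t}=\mathrm{id}$
and $g_{r,t}(w_i(0))=h_i(r,t)$. The loop $g_t=g_{1,t}$ is generated by the
Hamiltonian
$G_t=\int_0^1\partial_tF_{r,t}\circ g_{r,t}\circ g_t^{-1}\,dr$.

The substitution $u\mapsto g_t^{-1}(u)$ identifies the orbits and Floer
cylinders of $(H,J)$ with those of $((H_t-G_t)\circ g_t,\;g_t^*J_t)$. Transport
cappings by $g_{r,t}^{-1}$. This is a fibrewise symplectic transformation of
$D^2\times\Sigma$, so it preserves indices and unlinkedness, and it makes each
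$w_i$ constant. The conclusions of Theorems \ref{thm:main} and
\ref{thm:reg}(1) are invariant under $(t,p)\mapsto(t,g_t^{-1}(p))$.
\end{proof}

From now on we identify $\hat X$ with a finite set $P\subset\Sigma$ on which
every $dH_t$ vanishes. Maximality is used only through the next lemma.

\begin{lemma}\label{lem:max}
\begin{enumerate}
\item Let $\hat x$ be a capped orbit with index in the Morse range. If
$\hat x$ is a uniform limit of capped loops whose capping disks miss $P$, then
$\hat x\in\hat X$.
\item If $\Sigma=S^2$, then $P\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $x$ misses $P$. Then so does the short homotopy to $x$ from
any sufficiently close loop, and hence $\hat x$ has a capping disk in
$\Sigma\setminus P$. Thus $\hat X\cup\{\hat x\}$ is unlinked, contradicting
maximality. So $x$ meets $P$, and is therefore a constant orbit in $P$. Its
capping is the constant one, since at most one capping has index in the Morse
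range.

(2) An orbit has fixed point index $(-1)^{\mu+1}$, so the Lefschetz formula
provides an orbit with $\mu$ odd. One of its cappings has index $\pm1$. A
single capped orbit is unlinked, so the empty collection is not maximal.
\end{proof}

\subsection{Floer theory}

We use four standard facts. In the first, the data in \eqref{eq:floer} may
depend on the point of the domain. The linearization of the equation at $u$ is
denoted by $D_u$.

\paragraph{(F1) Positivity \cite{Gr,FHS,MS}.}
The graphs of two distinct solutions on a connected domain meet in isolated
points of positive local index. In particular, such intersections persist
under uniformly small perturbations. The zeros of a non-zero solution of
$D_u\xi=0$ are likewise isolated and of positive index.

\paragraph{(F2) Winding \cite[Section 3]{HWZ95}.}
In a unitary trivialization given by the capping of $\hat x$, the linearized
equation along the trivial cylinder reads $\partial_s\xi=A\xi$. Here
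$A=-i\partial_t-S(t)$ is self-adjoint and invertible, and its eigenvectors
vanish nowhere. Their winding number is a non-decreasing function of the
eigenvalue, and those with a given winding number span a plane. Let
$a(\hat x)$ and $b(\hat x)$ be the winding numbers for the largest negative
and the smallest positive eigenvalue. Then
\begin{equation}\label{eq:ab}
a(\hat x)\le b(\hat x),\qquad a(\hat x)+b(\hat x)=-\mu(\hat x).
\end{equation}
In particular, $a(\hat x)\le0\le b(\hat x)$ in the Morse range.

\paragraph{(F3) Asymptotics \cite[Theorems 2.2 and A.1]{Si}.}
Let $u\in\tM(\hat x^-,\hat x^+)$ and fix an end $s\to\pm\infty$. Let $\xi$ be
either the difference, in an exponential chart, between $u$ and another Floer
cylinder with the same limit at that end, or a non-zero solution of $D_u\xi=0$
of at most exponential growth. Then
\[
\xi(s,t)=e^{\lambda s}\big(e(t)+o(1)\big),
\]
where $e$ is an eigenvector, with eigenvalue $\lambda$, of the operator $A$ of
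$\hat x^\pm$. (The growing case reduces to the decaying one on multiplying
$\xi$ by $e^{-C|s|}$, which shifts $A$ by a constant.) We write $w_\pm(\xi)$
for the winding number of $e$. If $\xi$ decays at the end in question, then
$w_-(\xi)\ge b(\hat x^-)$, respectively $w_+(\xi)\le a(\hat x^+)$. For
solutions of $D_u\xi=0$, counting zeros with (F1) gives
\begin{equation}\label{eq:zeros}
w_+(\xi)-w_-(\xi)\ge0,\quad
\text{with equality only if $\xi$ vanishes nowhere.}
\end{equation}

\paragraph{(F4) Compactness \cite{HS,Sa,Sc,MS}.}
Let $u_n$ be solutions of bounded energy in a fixed homotopy class. After
passing to a subsequence, they converge to one of the following.
\begin{itemize}
\item For solutions on $S^2$ with smoothly converging data: a solution on
$S^2$.
\item For $u_n\in\tM(\hat x,\hat y)$: a chain of Floer cylinders
$v_1,\dots,v_m$ joining orbits $x=x_0,x_1,\dots,x_m=y$.
\item For solutions on $S^2$ which solve \eqref{eq:floer} on a neck
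$[-R_n,R_n]\times S^1$ with $R_n\to\infty$, the data on the two complementary
disks being fixed: such a chain, closed up by a plane at each end.
\end{itemize}
In each case finitely many non-constant holomorphic spheres (bubbles) may be
attached, and the total homotopy class is preserved. The total Chern number
$c$ of the bubbles is at least $2$ if there are any. We allow trivial
cylinders in a chain, so that the limit of the untranslated $u_n$ is one of
the $v_j$.

Cap each loop $u_n(s,\cdot)$, and each loop of the chain, by everything to its
left, omitting bubbles. If there are no bubbles, then the convergence to each
component is in $C^\infty_{loc}$ after translation, and every capped loop of
the chain, including each $\hat x_j$, is a limit of capped loops
$u_n(s_n,\cdot)$.

\subsection{Two consequences of the winding bounds}

The first consequence takes the place of Floer regularity.

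\begin{lemma}\label{lem:index}
If $\tM(\hat x,\hat y)\ne\emptyset$, then $\mu(\hat x)\ge\mu(\hat y)$.
\end{lemma}

\begin{proof}
Let $u\in\tM(\hat x,\hat y)$, which we may suppose non-trivial. Applying
\eqref{eq:zeros} to the decaying solution $\xi=\partial_su$ gives
$a(\hat x)\le b(\hat x)\le a(\hat y)\le b(\hat y)$. Now use \eqref{eq:ab}.
\end{proof}

\begin{definition}
Let $\M$ be the union of the spaces $\tM(\hat x,\hat y)$ over all
$\hat x,\hat y\in\hat X$. It contains the constant cylinders at the points of
$P$, and it is invariant under translation in $s$.
\end{definition}

We regard $\R\times S^1$ as $S^2\setminus\{0,\infty\}$ by way of
$z=e^{2\pi(s+it)}$.

\begin{lemma}\label{lem:disjoint}
Distinct $u,v\in\M$ have disjoint graphs. If they have the same limit at an
end, their difference has winding number zero there. Moreover $\partial_su$
vanishes nowhere unless $u$ is constant.
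\end{lemma}

\begin{proof}
Since the cappings in $\hat X$ are constant, $u$ and $v$ extend to continuous
null-homotopic maps $S^2\to\Sigma$. Their graphs therefore have intersection
number $0$. Each intersection over $\R\times S^1$ counts positively, by (F1).
By (F3), a common limit at $-\infty$ is an isolated intersection of index
$w_-(u-v)\ge b\ge0$, and a common limit at $+\infty$ is an isolated
intersection of index $-w_+(u-v)\ge-a\ge0$. The sum being zero, the first two
claims follow. The third follows from \eqref{eq:zeros}, since
$w_+(\partial_su)\le0\le w_-(\partial_su)$.
\end{proof}

\section{Constructing a Floer cylinder through a prescribed point}
\label{sec:exist}

The aim of this section is the following.

\begin{proposition}\label{prop:exist}
For every $t_0\in S^1$ and $p\in\Sigma$ there is $u\in\M$ with $u(0,t_0)=p$.
\end{proposition}

We first choose a way to close up the cylinder, then solve the equation on the
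resulting sphere, and finally stretch.

\subsection{Caps}

Fix a compatible almost complex structure $J_*$. A \emph{left cap} is a smooth
family $(K_{s,t},J_{s,t})$ which equals $(0,J_*)$ for $s\le-1$ and $(H_t,J_t)$
for $s\ge0$, and for which every $dK_{s,t}$ vanishes on $P$. For example, one
may take $K=\beta(s)H$ with $\beta$ a cut-off function. A finite energy
solution of the corresponding equation extends over $s=-\infty$, and we call it
a \emph{plane}. It converges to an orbit as $s\to+\infty$, and it caps that
orbit. \emph{Right caps} are defined symmetrically; their planes cap their
limit orbits once the orientation is reversed.

\begin{lemma}\label{lem:caps}
There is a left cap all of whose planes define capped orbits with $\mu\le1$,
and a right cap all of whose planes define capped orbits with $\mu\ge-1$.
\end{lemma}

\begin{proof}
The Fredholm index of a plane is $1-\mu$ for a left cap and $1+\mu$ for a
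right cap \cite{PSS,Sc}. The constant planes at points of $P$ satisfy both
bounds by hypothesis. It thus suffices to make all other planes regular, which
we do for a left cap by the usual argument \cite{FHS}.

Perturb $K$ by functions $k$ supported in $[-1,0]\times S^1\times\Sigma$ with
$dk_{s,t}=0$ on $P$, taken from one of Floer's Banach spaces $C_\varepsilon$.
Let $w$ be a plane other than the constants in $P$. By (F1), there is a
non-empty open set $O\subset(-1,0)\times S^1$ on which $w$ misses $P$. Near
the graph of $w|_O$ the perturbation is unconstrained. An element of the
cokernel of $D_w$ that is orthogonal to $J_{s,t}X^k(w)$ for all $k$ must
therefore vanish on $O$, and so everywhere by unique continuation. Hence the
universal moduli space of these planes is cut out transversally, and the
Sard-Smale theorem provides the required $k$.
\end{proof}

\subsection{Spheres}

Fix caps as in Lemma \ref{lem:caps}. For $R>0$, let $(K^R,J^R)$ be the left
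cap translated by $-R$ on $\{s\le0\}$ and the right cap translated by $R$ on
$\{s\ge0\}$. These data define an equation on $S^2$ which is \eqref{eq:floer}
on $[-R,R]\times S^1$. For $\tau\in[0,1]$, the constants in $P$ are solutions
for the data $(\tau K^R,J^R)$. Any null-homotopic solution for these data has
energy
\begin{equation}\label{eq:energy}
E(u)=\tau\int(\partial_sK^R)(s,t,u)\,ds\,dt\le C,
\end{equation}
with $C$ independent of $R$ and $\tau$.

\begin{lemma}\label{lem:spheres}
For $p\notin P$ and any $t_0$ and $R$, there is a null-homotopic solution
$u_R:S^2\to\Sigma\setminus P$ for $(K^R,J^R)$ with $u_R(0,t_0)=p$.
\end{lemma}

\begin{proof}
Let $I$ be the set of $\tau\in[0,1]$ for which $(\tau K^R,J^R)$ has a
null-homotopic solution $u:S^2\to\Sigma$ with $u(0,t_0)=p$. The constant map
shows that $0\in I$.

The set $I$ is open, by the argument of \cite{HLS}. Indeed, $D_u$ is a
Cauchy-Riemann operator on a line bundle of degree $0$ over $S^2$, so it has
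index $2$. By (F1), non-zero elements of its kernel have no zeros, so
evaluation at $(0,t_0)$ injects $\ker D_u$ into $T_p\Sigma$. Hence $D_u$ is
onto and this evaluation is bijective. The implicit function theorem applies.

The set $I$ is closed, by \eqref{eq:energy} and (F4), provided there are no
bubbles. If there were, then $\Sigma=S^2$ and the limit solution would have
negative degree. Its graph would have negative intersection number with the
constant solution at a point of $P$, which exists by Lemma \ref{lem:max}(2).
This contradicts (F1).

Thus $1\in I$. The resulting solution $u_R$ differs from each constant in $P$
and has intersection number $0$ with it, so it misses $P$ by (F1).
\end{proof}

\subsection{Proof of Proposition \ref{prop:exist}}

For $p\in P$, take the constant cylinder. Otherwise let $R\to\infty$ in Lemma
\ref{lem:spheres}. By \eqref{eq:energy} and (F4), a subsequence of the $u_R$
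converges to a plane $w^-$, a chain $v_1,\dots,v_m$ joining orbits
$x_0,\dots,x_m$, a plane $w^+$, and bubbles of total Chern number $c$.

Cap the $x_j$ from the left, starting with $w^-$. Since the whole
configuration is null-homotopic, the index of $\hat x_m$ exceeds by $2c$ the
index of $x_m$ capped by $w^+$. Lemmas \ref{lem:caps} and \ref{lem:index} give
\begin{equation}\label{eq:chain}
1\ge\mu(\hat x_0)\ge\mu(\hat x_1)\ge\dots\ge\mu(\hat x_m)\ge-1+2c .
\end{equation}
So $c\le1$, which means that there are no bubbles, and every $\hat x_j$ has
index in the Morse range.

Each $\hat x_j$ is then a limit of loops $u_R(s_R,\cdot)$ capped by the disks
$u_R|_{\{s\le s_R\}}$, and these disks miss $P$. By Lemma \ref{lem:max}(1),
$\hat x_j\in\hat X$. Hence every $v_j$ lies in $\M$. One of them is the
$C^\infty_{loc}$ limit of the $u_R$, and it takes the value $p$ at $(0,t_0)$.
\qed

\section{Assembling the foliation $\FX$}\label{sec:fol}

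By Proposition \ref{prop:exist} and Lemma \ref{lem:disjoint}, the map
$u\mapsto u(0,t)$ is a bijection $\M\to\Sigma$ for each $t$. Let $u_p$ be the
element of $\M$ with $u_p(0,0)=p$. It remains to see that these cylinders fit
together continuously.

\begin{lemma}\label{lem:compact}
The space $\M$ is compact in $C^\infty_{loc}$, and $p\mapsto u_p$ is a
homeomorphism $\Sigma\to\M$. The loop $u_p(s,\cdot)$, capped from the left,
depends continuously on $p$ as a capped loop.
\end{lemma}

\begin{proof}
Given $u_n\in\M$, we may assume that all lie in one space
$\tM(\hat x,\hat y)$, and apply (F4). The inequalities \eqref{eq:chain} hold
again, because $\hat x_0=\hat x$ and $\mu(\hat x_m)=\mu(\hat y)+2c$. So there
are no bubbles, and $u_n\to v$ in $C^\infty_{loc}$ for some Floer cylinder $v$.

Let $u\in\M$ satisfy $u(0,0)=v(0,0)$. If $u\ne v$, this intersection persists
by (F1), so the graphs of $u_n$ and $u$ meet for large $n$. Then $u_n=u$ by
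Lemma \ref{lem:disjoint}, and so $v=u$ after all. Thus $v\in\M$. The cappings
which the ends of $v$ inherit from the $u_n$ have index in the Morse range, by
\eqref{eq:chain}, so they are the constant ones. This gives the last claim.
Finally, $u\mapsto u(0,0)$ is a continuous bijection from a compact space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define
\[
\theta_s(p)=u_p(s,0),\qquad \Psi(t,p)=(t,u_p(0,t)).
\]
The map $\Psi$ is a continuous bijection of $S^1\times\Sigma$, hence a
homeomorphism. Translation invariance of $\M$ gives
$u_{\theta_s(p)}=u_p(s+\cdot,\cdot)$. So $\theta$ is a continuous flow on
$\Sigma$, and
\[
\check u_p(s,t)=\Psi(t,\theta_s(p)).
\]
The velocity $\partial_su_p(0,0)$ of this flow is continuous in $p$, and by
Lemma \ref{lem:disjoint} it vanishes exactly on $P$. Every other orbit
converges to $P$ in both directions, and so is an embedded line.

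The flow has flow boxes. Near $p\notin P$, choose coordinates $(x,y)$ centred
at $p$ such that $x$ increases strictly along the flow. Then
$(s,y)\mapsto\theta_s(0,y)$ is continuous and injective near the origin, hence
a chart by invariance of domain.

Consequently the sets $S^1\times(\text{orbit of }\theta)$ form a singular
foliation, and we let $\FX$ be its image under $\Psi$. Its singular leaves are
the circles $S^1\times\{p\}$ with $p\in P$. Its regular leaves are the
smoothly embedded annuli $\check u$ with $u\in\M$ non-constant. They are
oriented by the frame $(\partial_s\check u,\partial_t\check u)$, which is
continuous on $S^1\times\Sigma$ by Lemma \ref{lem:compact}. This proves (1)
and (2).

For (3), equation \eqref{eq:floer} says that
$\partial_t\check u-\check X^H=J_t\partial_su$. Therefore
\[
(dt\wedge\omega)(\check X^H,\partial_s\check u,\partial_t\check u)
=\omega(\partial_su,J_t\partial_su)>0 .\qedhere
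\]
\end{proof}

\section{Appendices}

The two parts of Theorem \ref{thm:reg} rest on ideas familiar from invariant
manifolds of scalar parabolic equations: a nodal count selects the tangent
space, and the gap to the next eigenvalue limits the smoothness. The analogy
between nodal counts and winding numbers for Floer's equation is developed in
\cite{BMV}.

\subsection{A proof of Theorem \ref{thm:reg}(1)}

For $u\in\M$, let $E_u$ consist of $0$ and the solutions of $D_u\xi=0$ of at
most exponential growth with $w_+(\xi)\le0\le w_-(\xi)$. By (F2) and (F3),
these two conditions are equivalent to fixed exponential bounds on $\xi$ at
the two ends, so $E_u$ is a vector space. By \eqref{eq:zeros}, its non-zero
elements vanish nowhere. Differences of nearby cylinders will be taken in an
exponential chart along their limit, and differences of nearby points in the
corresponding chart of $\Sigma$.

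\begin{lemma}\label{lem:quot}
Let $p_n\ne q_n$ both converge to $p$. Along a subsequence,
$(u_{q_n}-u_{p_n})/|q_n-p_n|$ converges in $C^\infty_{loc}$ to an element of
$E_{u_p}$.
\end{lemma}

\begin{proof}
Choose $\Lambda>0$ larger than the absolute value of every eigenvalue of
winding number zero at the points of $P$. Put
$d_n(s)=\max_t\operatorname{dist}(u_{p_n}(s,t),u_{q_n}(s,t))$, a bounded
positive function, and let $s_n$ maximize $e^{-\Lambda|s|}d_n(s)$. Then
\begin{equation}\label{eq:weight}
d_n(s_n+s)\le e^{\Lambda(|s_n+s|-|s_n|)}\,d_n(s_n)\le e^{\Lambda|s|}\,d_n(s_n).
\end{equation}
Let $u_n$ and $v_n$ be the translates of $u_{p_n}$ and $u_{q_n}$ by $s_n$. By
Lemma \ref{lem:compact}, we may assume that they converge to $u,v\in\M$.

Suppose that $u=v$. The quotients $(v_n-u_n)/d_n(s_n)$ are locally bounded, by
\eqref{eq:weight}, and solve linear Cauchy-Riemann equations whose
coefficients converge to those of $D_u$. By elliptic estimates, a subsequence
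converges in $C^\infty_{loc}$ to a solution $\xi$ of $D_u\xi=0$ with
$\max_t|\xi(0,t)|=1$ and $|\xi|\le e^{\Lambda|s|}$.

We claim that $\xi$ has winding number zero on each circle $\{s=s_0\}$ on
which it does not vanish. The capped loops $u_n(s_0,\cdot)$ and
$v_n(s_0,\cdot)$ converge to the same capped loop, by Lemma \ref{lem:compact}.
So for large $n$ the winding number of their difference equals the
intersection number of the graphs of the disks $u_n|_{\{s\le s_0\}}$ and
$v_n|_{\{s\le s_0\}}$. This is zero by Lemma \ref{lem:disjoint}, which proves
the claim. Hence $w_\pm(\xi)=0$ and $\xi\in E_u$.

Next we show that $s_n$ is bounded. Suppose that $s_n\to+\infty$ along a
subsequence, the other case being symmetric. By the first inequality in
\eqref{eq:weight}, either $\xi$ (if $u=v$) or the distance between $u$ and $v$
(if $u\ne v$) is $O(e^{\Lambda s})$ as $s\to-\infty$. Its leading eigenvalue
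in (F3) is thus at least $\Lambda$. But the corresponding winding number is
zero, by the claim or by Lemma \ref{lem:disjoint}. This contradicts the choice
of $\Lambda$.

We may therefore assume that $s_n$ converges. Then $u=v$ is a translate of
$u_p$. Since $\xi$ vanishes nowhere, $|q_n-p_n|/d_n(s_n)$ has a positive
limit, and the lemma follows.
\end{proof}

The limit in Lemma \ref{lem:quot} has the value $\lim(q_n-p_n)/|q_n-p_n|$ at
$(0,0)$. So the injective evaluation map $E_{u_p}\to T_p\Sigma$ is also
surjective. If $L_p$ is its inverse, the lemma gives
\[
u_q-u_{q'}=L_p(q-q')+o(|q-q'|)\qquad\text{as }q,q'\to p,
\]
in every $C^k$ norm on compact sets. A map which is strictly differentiable in
this sense at every point is $C^1$. Hence $u_p(s,t)$ and all its derivatives
in $s$ and $t$ are $C^1$ functions of $(s,t,p)$.

As non-zero elements of $E_{u_p}$ have no zeros, $\Psi$ is a $C^1$
diffeomorphism. The flow $\theta$ is generated by a $C^1$ vector field, so its
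flow boxes are $C^1$ charts. The frame
$(\partial_s\check u,\partial_t\check u)$ is $C^1$ as well.

Finally, let $u$ run from index $1$ to index $-1$. The Fredholm operator $D_u$
has index $2$ and its kernel lies in the plane $E_u$, so it is onto. The
moduli space is thus a smooth surface near $u$, on which evaluation at any
point is a local diffeomorphism. So these cylinders cover an open set, on
which $\Psi$ and $\theta$ are smooth. If $(H,J)$ is Floer regular, the other
moduli spaces in $\M$ have dimension at most $1$, and their leaves cover a set
of measure zero. \qed

\subsection{A proof of Theorem \ref{thm:reg}(2)}

We perturb a gradient foliation along one separatrix of a saddle. The leaves
passing on one side of the saddle are unchanged, while those on the other side
change by an amount too large for a $C^2$ field.

\paragraph{The example.}
Let $h$ be a Morse function on $S^1$ with two critical points, equal to
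$x^2/2$ near $0$. On $(T^2,dx\wedge dy)$ take $H=\varepsilon(h(x)-h(y))$, with
$\varepsilon>0$ so small that the only $1$-periodic orbits are the four
critical points, non-degenerate and with indices $1,0,0,-1$. These form an
element $\hat X$ of $murm(H)$. Let $J^0$ be the constant structure with metric
$\rho\,dx^2+\rho^{-1}dy^2$, where $\rho=2\pi/\varepsilon$.

After rescaling $x$ and $y$, we have $J^0=i$ and
$H=\frac12(\kappa x^2-2\pi y^2)$ near the saddle $o=(0,0)$, with
$0<\kappa<2\pi$. In this neighbourhood Floer's equation is linear:
\[
\partial_su=Au,\qquad A=-i\partial_t-\operatorname{diag}(\kappa,-2\pi).
\]
The operator $A$ preserves the constant loops, which are therefore the span of
its eigenvectors of winding number zero. It also preserves
$\mathcal V=\C e^{2\pi it}\oplus\C e^{-2\pi it}$, on which it has norm at most
$4\pi$. Since $\langle Ae^{2\pi it},e^{2\pi it}\rangle=3\pi-\kappa/2>0$, there
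is an eigenvector $e\in\mathcal V$ with eigenvalue $\nu>0$.

Let $\gamma$ be the negative gradient line leaving $o$ along the positive
$y$-axis. Choose a small disk $U\subset\{y>0\}$ in the linear neighbourhood,
with $o\notin\overline U$, which contains an arc $\gamma([s_1,s_2])$. Let
$\chi(s)$ equal $1$ for $s\le s_1$ and $0$ for $s\ge s_2$, and put
\[
v(s,t)=\gamma(s)+\delta\chi(s)e^{\nu s}e(t).
\]
For small $\delta>0$, the annulus $\check v$ is embedded over $U$, and
$\omega(\partial_sv,\partial_tv-X^H)>0$ there. The condition
$J_t\partial_sv=\partial_tv-X^H$ then defines a compatible structure along
$\check v$, equal to $J^0$ for $s\notin[s_1,s_2]$. Extend it to a loop $J$
which equals $J^0$ outside $U$. Then $v\in\M$.

\paragraph{The pair $(H,J)$ is Floer regular.}
There are no holomorphic spheres, so we need only check that each $D_u$ is
onto. This holds for trivial cylinders by non-degeneracy. The two saddles have
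the same action, so by Lemma \ref{lem:index} a non-trivial cylinder has index
$1$ or $2$. Index $2$ was treated above. In index $1$, one end is a saddle,
where $a=b=0$. A non-zero kernel element has $w_\pm=0$ by \eqref{eq:zeros}, so
by (F2) its leading eigenvector at that end lies in a fixed line. The leading
coefficient is then an injective linear function on $\ker D_u$. Hence
$\dim\ker D_u\le1$ and $D_u$ is onto.

\paragraph{The plane field is not $C^2$.}
Suppose that it is. Write $V$ for the field $\partial_su$ along the leaves.
The tangent planes are spanned by $V$ and $\check X^H+J_tV$. The $1$-form
which annihilates them and takes the value $-1$ on $\check X^H$ restricts to
$\omega(V/|V|^2,\cdot)$ on each $\{t\}\times T^2$. So $V$ is $C^2$ away from
$P$. The loop $u_p(0,\cdot)$ is an integral curve of $X^H+J_tV$, and so it
depends on $p\notin P$ in a $C^2$ manner.

Let $B$ be a small closed disk about $o$, disjoint from $\overline U$. Fix an
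interior point $(x_0,0)$ with $x_0>0$, and put $u^\eta=u_{(x_0,\eta)}$. Let
$m^\eta(s)$ be the $y$-component of the mean of the loop $u^\eta(s,\cdot)$,
and $c^\eta(s)$ its $\mathcal V$-component. For small $\eta\le0$, the gradient
line through $(x_0,\eta)$ misses $U$, because the gradient flow preserves the
two circles where $h'(y)=0$. This line is therefore $u^\eta$, so
$m^\eta(0)=\eta$ and $c^\eta(0)=0$. By Taylor's theorem,
\[
m^\eta(0)=\eta+o(\eta),\qquad c^\eta(0)=o(\eta^2)
\qquad\text{as }\eta\downarrow0 .
\]
For small $\eta>0$, let $T=T(\eta)$ be the first positive time at which the
loop $u^\eta(T,\cdot)$ touches $\partial B$. Until then
$m^\eta(s)=e^{2\pi s}m^\eta(0)$, so $T$ is finite and $e^{2\pi T}=O(1/\eta)$.
Consequently
\[
|c^\eta(T)|\le e^{4\pi T}|c^\eta(0)|=o(1).
\]
Also $T\to\infty$, since $u^0$ stays in the interior of $B$ for $s\ge0$.

By Lemma \ref{lem:compact}, a sequence of the translates
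$u^\eta(T+\cdot,\cdot)$ converges to some $v'\in\M$. This cylinder touches
$\partial B$, so it is not constant. For $s\le0$ it lies in $B$, has no
$\mathcal V$-component, and has mean $(0,\sigma e^{2\pi s})$ with $\sigma\ge0$.
(The $x$-component of the mean vanishes because it is bounded as
$s\to-\infty$.) By Lemma \ref{lem:disjoint}, the leading eigenvector of $v'-o$
has winding number zero, so it is a constant loop, and hence $\sigma>0$.

After a translation, $v'$ and $v$ thus have the same mean near $-\infty$. They
are distinct, because $v$ has a non-zero $\mathcal V$-component there. The
leading eigenvector of $v-v'$ therefore has mean zero. But by Lemma
\ref{lem:disjoint} it is a non-zero constant loop, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{BMV} J.~B. van den Berg, S.~Muna\`o and R.~C.~A.~M. Vandervorst,
\emph{The Poincar\'e-Bendixson theorem and the non-linear Cauchy-Riemann
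equations}, arXiv:1604.05241.

\bibitem{Br} B.~Bramham, \emph{Periodic approximations of irrational
pseudo-rotations using pseudoholomorphic curves}, Ann. of Math. 181 (2015).

\bibitem{BH} B.~Bramham and H.~Hofer, \emph{First steps towards a symplectic
dynamics}, arXiv:1102.3723.

\bibitem{CG} D.~Connery-Grigg, \emph{Hamiltonian Floer theory on surfaces:
Linking, positively transverse foliations and spectral invariants},
arXiv:2102.11231.

\bibitem{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in
elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995).

\bibitem{Gr} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic
manifolds}, Invent. Math. 82 (1985).

\bibitem{Gru} N.~Grunder, \emph{Braid stability and a Floer theory of braid
isotopies}, arXiv:2609.34961.

\bibitem{Ho} H.~Hofer, \emph{Lusternik-Schnirelman-theory for Lagrangian
intersections}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988).

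\bibitem{HLS} H.~Hofer, V.~Lizan and J.-C. Sikorav, \emph{On genericity for
holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom.
Anal. 7 (1997).

\bibitem{HS} H.~Hofer and D.~Salamon, \emph{Floer homology and Novikov rings},
in The Floer Memorial Volume, Birkh\"auser, 1995.

\bibitem{HWZ95} H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Properties of
pseudo-holomorphic curves in symplectisations II: Embedding controls and
algebraic invariants}, Geom. Funct. Anal. 5 (1995).

\bibitem{HWZ03} H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Finite energy
foliations of tight three-spheres and Hamiltonian dynamics}, Ann. of Math. 157
(2003).

\bibitem{HZ} H.~Hofer and E.~Zehnder, \emph{Symplectic Invariants and
Hamiltonian Dynamics}, Birkh\"auser, 1994.

\bibitem{LeC} P.~Le Calvez, \emph{Une version feuillet\'ee \'equivariante du
th\'eor\`eme de translation de Brouwer}, Publ. Math. IH\'ES 102 (2005).

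\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic Curves and
Symplectic Topology}, second edition, Amer. Math. Soc., 2012.

\bibitem{PSS} S.~Piunikhin, D.~Salamon and M.~Schwarz, \emph{Symplectic
Floer-Donaldson theory and quantum cohomology}, in Contact and Symplectic
Geometry, Cambridge Univ. Press, 1996.

\bibitem{Sa} D.~Salamon, \emph{Lectures on Floer homology}, in Symplectic
Geometry and Topology, IAS/Park City Math. Ser. 7, 1999.

\bibitem{Sc} M.~Schwarz, \emph{Cohomology operations from $S^1$-cobordisms in
Floer homology}, PhD thesis, ETH Z\"urich, 1995.

\bibitem{Si} R.~Siefring, \emph{Relative asymptotic behavior of
pseudoholomorphic half-cylinders}, Comm. Pure Appl. Math. 61 (2008).

\end{thebibliography}

\end{document}
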